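\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\ab}{\boldsymbol{\alpha}}
\newcommand{\lb}{\boldsymbol{\ell}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\zerob}{\mathbf{0}}
\newcommand{\unb}{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
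\newtheorem{notation}[lemma]{Notation}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\begin{center}
{\Large Twisted multivariable zeta series associated to polynomials:\\
continuation and values at negative integers\\[2pt]
by finite differences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Fix real polynomials $Q,P_1,\dots,P_T$ in $N$ variables, and points $\mu_1,\dots,\mu_N$ of the unit circle, none equal to $1$. This note concerns the series
\[
Z(\s)=\sum_{m_1,\dots,m_N\ge1}\mu_1^{m_1}\cdots\mu_N^{m_N}\,F_{\s}(\mb),
\qquad F_{\s}=Q\prod_{t=1}^T P_t^{-s_t}.
\]
For $T=1$ and a polynomial with positive coefficients, its continuation and its values at negative integers were obtained by Cassou-Nogu\`es \cite{CN82} and by Chen and Eie \cite{CE}. The general theorem is de Crisenoy's \cite{dC03,dC06}. Under his hypothesis HDF, and if $P_1\cdots P_T$ tends to infinity, $Z$ is entire, and its value at $(-k_1,\dots,-k_T)$ is an explicit linear form in the polynomial $Q\prod_tP_t^{k_t}$.

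His proof turns the series into contour integrals. These are continued by an induction on $N$ whose inductive step has ten stages, and the values are then reached through an exchange lemma. De Crisenoy and Essouabri \cite{dCE} later gave a proof of the continuation without integrals, by Essouabri's shift method. It covers only hypoelliptic polynomials. It uses Taylor expansions with remainder and three inductions: on $N$, on $\deg Q$, and on the size of a shift of $\s$. For HDF they appeal to the original proof. Essouabri, Matsumoto and Rutard \cite{EMR} also go back to that proof, in order to show that $Z$ grows polynomially in vertical strips.

We prove the theorem under the full hypothesis HDF from one identity. Extend $F_{\s}$ by zero from the positive lattice points to a function $\widetilde F_{\s}$ on $\Z^N$, and let $\nabla$ be the product of the $N$ backward difference operators. Then
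\begin{equation}\label{main}
Z(\s)=\prod_{n=1}^N(1-\mu_n)^{-K}\sum_{\mb\in\Z^N}\mub^{\mb}\,(\nabla^K\widetilde F_{\s})(\mb),
\end{equation}
and on any given compact subset of $\C^T$ the right side converges normally once $K$ is large. Two points keep the proof short.
\begin{itemize}
\item We extend by zero \emph{before} taking differences. No boundary series appear, so there is no induction on $N$.
\item At each point $\mb$ we use cancellation \emph{only in the direction of the largest coordinate}. In that direction the differences do not cross the boundary, and HDF saves a power of $\|\mb\|$. All that is needed is a bound for a derivative in one variable.
\end{itemize}
The formula for the values follows because \eqref{main} is linear in $F_{\s}$, and the exchange lemma becomes a consequence of that formula. The growth bound of \cite{EMR} needs no further work. Contour integrals and the Tarski--Seidenberg principle are not used, and no result of the papers above is assumed in the proofs. For completeness we end with the two theorems of \cite{dC03} on $p$-adic interpolation, a question going back to \cite{CN79}.

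The underlying device is old. For $N=1$, \eqref{main} is repeated Abel summation, a finite form of Euler's transformation of series. Differences were used to continue the Riemann zeta function by Hasse \cite{Ha} and Sondow \cite{So}; see Ion \cite{Io} for more general Dirichlet series. Nori \cite{No} uses the action of translations to assign sums to divergent series indexed by $\Z^N$. The closest work is \cite{dCE}, which also starts by shifting the index of summation to produce a factor such as $1-\mu_n$. Our contribution is the proof built on the two points above. Theorems 1 to 5 themselves are de Crisenoy's.

\section*{Plan}

\noindent Statements of the main results.\\
Some remarks.\\
Two lemmas on polynomials in several variables.\\
Representation by finite differences.\\
Proof of Theorem 1.\\
Values at the points of $(-\N)^T$ and exchange lemma.\\
A formula for $\zeta_\mu$ at the negative integers.\\
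Proof of Theorems 4 and 5.

\section*{Statements of the main results}

\noindent\textbf{Convention.} Convergence of a complex series always means absolute convergence.

\begin{notation}
We write $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$, $J=[1,+\infty)$ and $\T=\{z\in\C:|z|=1\}$. The maximum norm is $\|\cdot\|$, the standard basis of $\R^N$ is $(\eb_n)$, and $\p_n=\p/\p x_n$. We put $\sigma_t=\operatorname{Re}s_t$ and $\unb=(1,\dots,1)$, and use the usual multi-index notation. The relation $f\ll g$ means $|f|\le Cg$ for some constant $C>0$.
\end{notation}

\begin{defi}
A polynomial $P\in\R[X_1,\dots,X_N]$ satisfies HDF if $P>0$ on $J^N$ and there is $\ep>0$ such that, for all $\ab\in\N^N$ and all $n$,
\begin{equation}\label{hdf}
\alpha_n\ge1\ \Longrightarrow\ \frac{\p^{\ab}P}{P}(\xb)\ll x_n^{-\ep}\qquad(\xb\in J^N).
\end{equation}
We call $\Pb=(P_1,\dots,P_T)$ \emph{admissible} if every $P_t$ satisfies HDF and $\prod_tP_t(\xb)\to+\infty$ as $\|\xb\|\to\infty$ in $J^N$.
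\end{defi}

From now on $Q\in\R[X_1,\dots,X_N]$, the family $\Pb$ is admissible, and $\mub\in(\T\setminus\{1\})^N$.

\begin{defi}
For $\s\in\C^T$ and $\xb\in J^N$ let $F_{\s}(\xb)=Q(\xb)\prod_tP_t(\xb)^{-s_t}$. Where the series converge, put
\[
Z(Q,\Pb,\mub,\s)=\sum_{\mb\in\N^{*N}}\mub^{\mb}F_{\s}(\mb),
\qquad
\zeta_\mu(s)=\sum_{m\ge1}\frac{\mu^m}{m^s}.
\]
\end{defi}

The numbering below is that of \cite{dC03}. The main theorem consists of Theorems 1 and 3, which are Theorems A and B of \cite{dC06}.

\begin{theo}
The series $Z(Q,\Pb,\mub,\s)$ converges when all the $\sigma_t$ are large, and it extends holomorphically to $\C^T$.
\end{theo}

\begin{theo}[exchange lemma]
Let $\Pb'=(P'_1,\dots,P'_{T'})$ be a second admissible family, and let $\kb\in\N^T$, $\kb'\in\N^{T'}$. Then
\[
Z\Big(Q\prod_{t=1}^{T'}(P'_t)^{k'_t},\Pb,\mub,-\kb\Big)
=Z\Big(Q\prod_{t=1}^{T}P_t^{k_t},\Pb',\mub,-\kb'\Big).
\]
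\end{theo}

\begin{theo}
Let $\kb\in\N^T$, and write $R_{\kb}=Q\prod_tP_t^{k_t}=\sum_{\ab}a_{\ab}\Xb^{\ab}$. Then
\[
Z(Q,\Pb,\mub,-\kb)=\sum_{\ab}a_{\ab}\prod_{n=1}^N\zeta_{\mu_n}(-\alpha_n).
\]
\end{theo}

The next form of these values leads to their $p$-adic interpolation.

\begin{theo}
For $\kb\in\N^T$,
\[
Z(Q,\Pb,\mub,-\kb)=\frac{\mub^{\unb}}{(\unb-\mub)^{\unb}}
\sum_{\lb\in\N^N}\frac1{(\unb-\mub)^{\lb}}
\sum_{\zerob\le\jb\le\lb}(-1)^{|\jb|}\binom{\lb}{\jb}R_{\kb}(-\jb),
\]
and only finitely many $\lb$ contribute.
\end{theo}

\begin{theo}
Let $p$ be a prime, and fix a field embedding of $\C$ in $\C_p$. Suppose that $Q$ and the $P_t$ have integer coefficients, that $p\nmid P_t(\jb)$ for all $t$ and all $\jb\in\Z^N$, and that $|1-\mu_n|_p>p^{-1/(p-1)}$ for all $n$. Let $\rb\in\{0,\dots,p-1\}^T$. Then there is a continuous function $Z_p^{\rb}\colon\Z_p^T\to\C_p$ such that
\[
Z_p^{\rb}(-\kb)=Z(Q,\Pb,\mub,-\kb)
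\]
for all $\kb\in\N^T$ with $\kb\equiv\rb\pmod{p-1}$.
\end{theo}

\section*{Some remarks}

These remarks are not used in the proofs.

\begin{rem}
Hypoellipticity, the hypothesis of the proof in \cite{dCE}, requires $\p^{\ab}P/P\to0$ as $\|\xb\|\to\infty$ in $J^N$, for every $\ab\ne\zerob$. It fails for $X_1X_2$, and for the forms $X_1+\dots+X_t$ with $t<N$ that occur in multiple zeta functions. All of these satisfy HDF. For them, differentiating in $x_1$ saves nothing while $x_1$ stays bounded and only $x_N$ grows. This is why we let the direction of differentiation depend on the point.
\end{rem}

\begin{rem}
One cannot allow $\ep=0$ in \eqref{hdf}, which would give Essouabri's hypothesis $H_0S$ \cite{Es}. It is shown in \cite{dC03} that for Essouabri's polynomial $P=(X_1-X_2)^2X_1+X_1$, with $Q=1$ and $\mub=(-1,-1)$, the series has a pole at $s=1$. Here $\p_2P/P=1$ at the points $(x,x+1)$, so even the direction of the largest coordinate saves nothing.
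\end{rem}

\section*{Two lemmas on polynomials in several variables}

Fix $\ep>0$ such that \eqref{hdf} holds for every $P_t$, and an integer $d\ge1$ bounding the total degrees of $Q,P_1,\dots,P_T$. For $a>0$ let
\[
V_a=\{\s\in\C^T:\ |\sigma_t|<a\text{ for all }t\}.
\]
Implied constants may depend on $Q,\Pb,\mub,a$ and on the integer $K$ below.

The first lemma starts from an observation of \cite{dC03}, that a suitable derivative of $P_t$ is a nonzero constant.

\begin{lemma}\label{lower}
On $J^N$ we have $P_t(\xb)\gg1$ for each $t$, and $\prod_tP_t(\xb)\gg\|\xb\|^{\ep}$. Consequently $Z(Q,\Pb,\mub,\s)$ converges if every $\sigma_t$ exceeds $\sigma_0=(d+N+1)/\ep$.
\end{lemma}

\begin{proof}
Suppose that $X_n$ occurs in $P_t$. Among the monomials of $P_t$ divisible by $X_n$, take one, $\Xb^{\ab}$, of largest total degree. It divides no other monomial of $P_t$, so $\p^{\ab}P_t$ is a nonzero constant. Then \eqref{hdf} gives $P_t(\xb)\gg x_n^{\ep}$.

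Hence every $P_t$, constant or not, is $\gg1$. Since $\prod_tP_t$ tends to infinity, each $X_n$ occurs in some $P_t$. So $\prod_tP_t(\xb)\gg x_n^{\ep}$ for each $n$, which is the second bound. Finally, for fixed $\s$ with all $\sigma_t>\sigma_0$,
\[
F_{\s}(\mb)\ll\|\mb\|^d\prod_tP_t(\mb)^{-\sigma_0}\ll\|\mb\|^{-N-1},
\]
which is summable over $\N^{*N}$.
\end{proof}

\begin{lemma}\label{deriv}
Let $a>0$, $K\in\N$ and $1\le n\le N$. Then
\[
\p_n^KF_{\s}(\xb)\ll(1+\|\s\|)^K\,\|\xb\|^{d+Tda}\,x_n^{-\ep(K/d-1)}
\qquad(\xb\in J^N,\ \s\in V_a).
\]
\end{lemma}

\begin{proof}
We have
\[
\p_n\big(P^{-s}\big)=-s\,\frac{\p_nP}{P}\,P^{-s},
\qquad
\p_n\Big(\frac{\p_n^jP}{P}\Big)=\frac{\p_n^{j+1}P}{P}-\frac{\p_n^jP}{P}\cdot\frac{\p_nP}{P}.
\]
Applying the product rule $K$ times, we see that $\p_n^KF_{\s}$ is a finite sum of terms
\[
c(\s)\cdot\p_n^{j_0}Q\cdot\prod_{i=1}^h\frac{\p_n^{j_i}P_{t_i}}{P_{t_i}}\cdot\prod_{t=1}^TP_t^{-s_t},
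\]
where $c$ is a polynomial of degree at most $K$, $j_0\ge0$, $j_1,\dots,j_h\ge1$ and $j_0+\dots+j_h=K$.

In a nonzero term every $j_i$ is at most $d$, so $h\ge K/d-1$. Each of the $h$ quotients is $\ll x_n^{-\ep}$ by \eqref{hdf}. Moreover $\p_n^{j_0}Q\ll\|\xb\|^d$, and $P_t^{-s_t}\ll\|\xb\|^{da}$ because $1\ll P_t\ll\|\xb\|^d$.
\end{proof}

\section*{Representation by finite differences}

\begin{notation}
For $g\colon\Z^N\to\C$ put $\nabla_ng(\mb)=g(\mb)-g(\mb-\eb_n)$. These operators commute, and we set $\nabla=\nabla_1\cdots\nabla_N$.

If $f$ is defined on $J^N$, let $\widetilde f\colon\Z^N\to\C$ equal $f$ on $\N^{*N}$ and $0$ elsewhere. Then $\nabla^K\widetilde f$ also vanishes outside $\N^{*N}$. Whenever the series converges, put
\[
E_K(f)=\prod_{n=1}^N(1-\mu_n)^{-K}\sum_{\mb\in\Z^N}\mub^{\mb}\,\nabla^K\widetilde f(\mb).
\]
\end{notation}

\begin{lemma}\label{shift}
If $g\colon\Z^N\to\C$ is summable, then so is $\nabla^Kg$, and
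\[
\sum_{\mb\in\Z^N}\mub^{\mb}\,\nabla^Kg(\mb)=\prod_{n=1}^N(1-\mu_n)^K\sum_{\mb\in\Z^N}\mub^{\mb}g(\mb).
\]
\end{lemma}

\begin{proof}
A change of index gives $\sum\mub^{\mb}g(\mb-\eb_n)=\mu_n\sum\mub^{\mb}g(\mb)$. So each $\nabla_n$ preserves summability and multiplies the sum by $1-\mu_n$.
\end{proof}

The following estimate is the heart of the proof.

\begin{prop}\label{key}
Let $a>0$, and let $K$ be an integer so large that
\begin{equation}\label{K}
\ep(K/d-1)\ge d+Tda+N+1.
\end{equation}
Then
\[
\nabla^K\widetilde F_{\s}(\mb)\ll(1+\|\s\|)^K\,\|\mb\|^{-N-1}
\qquad(\mb\in\N^{*N},\ \s\in V_a).
\]
\end{prop}

\begin{proof}
For each of the finitely many $\mb$ with $\|\mb\|\le2K$, the left side is bounded on $V_a$. Suppose then that $\|\mb\|>2K$, and choose $n$ with $m_n=\|\mb\|$.

Expand all the operators $\nabla_i^K$ with $i\ne n$. This writes $\nabla^K\widetilde F_{\s}(\mb)$ as a sum of $2^{K(N-1)}$ terms
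\[
\pm\nabla_n^K\widetilde F_{\s}(\mb'),\qquad\text{where } m'_n=m_n\text{ and }m'_i\le m_i\text{ for }i\ne n.
\]
If some $m'_i\le0$, then $\widetilde F_{\s}$ vanishes on the whole line $\mb'+\Z\eb_n$, and the term is zero.

Otherwise the segment from $\mb'-K\eb_n$ to $\mb'$ lies in $J^N$, and its points $\xb$ satisfy
\[
\tfrac12\|\mb\|\le x_n\le\|\xb\|\le\|\mb\|.
\]
The fundamental theorem of calculus, applied $K$ times on this segment, gives
\[
\nabla_n^K\widetilde F_{\s}(\mb')=\int_{[0,1]^K}(\p_n^KF_{\s})\big(\mb'-(u_1+\dots+u_K)\eb_n\big)\,du_1\cdots du_K.
\]
By Lemma \ref{deriv} this is $\ll(1+\|\s\|)^K\|\mb\|^{d+Tda-\ep(K/d-1)}$. By \eqref{K} the last exponent is at most $-N-1$.
\end{proof}

\section*{Proof of Theorem 1}

Let $a>\sigma_0$ and let $K$ satisfy \eqref{K}. The terms of the series $E_K(F_{\s})$ are entire in $\s$. By Proposition \ref{key} the series converges normally on compact subsets of $V_a$, so its sum is holomorphic on $V_a$.

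By Lemma \ref{shift}, this sum equals $Z(Q,\Pb,\mub,\s)$ at every point of $V_a$ where the original series converges. By Lemma \ref{lower}, those points include the nonempty open set where $\sigma_0<\sigma_t<a$ for all $t$. The sets $V_a$ are convex and increase to $\C^T$. By the identity theorem, the functions obtained for the various pairs $(a,K)$ are therefore restrictions of one entire function, which continues $Z$. \qed

\medskip
We have proved \eqref{main} along the way: for every $\s\in\C^T$,
\begin{equation}\label{rep}
Z(Q,\Pb,\mub,\s)=E_K(F_{\s})\qquad\text{for all sufficiently large }K.
\end{equation}
Summing the bound of Proposition \ref{key} over $\mb$ also gives the growth estimate proved in \cite[\S3]{EMR}.

\begin{cor}
If $a>\sigma_0$ and $K$ satisfies \eqref{K}, then $Z(Q,\Pb,\mub,\s)\ll(1+\|\s\|)^K$ on $V_a$.
\end{cor}

\section*{Values at the points of $(-\N)^T$ and exchange lemma}

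\begin{proof}[Proof of Theorem 3]
First take $N=T=1$, $Q=1$ and $P_1=X$, which is admissible. For $\mu\in\T\setminus\{1\}$, Theorem 1 shows that $\zeta_\mu$ is entire. For $\alpha\in\N$ and large $K$, formula \eqref{rep} reads
\[
\zeta_\mu(-\alpha)=(1-\mu)^{-K}\sum_{m\in\Z}\mu^m\,\nabla^K\widetilde{X^\alpha}(m).
\]
In $N$ variables we have $\widetilde{\Xb^{\ab}}(\mb)=\prod_n\widetilde{X^{\alpha_n}}(m_n)$, and $\nabla_n$ acts on the $n$th factor only. So $E_K(\Xb^{\ab})$ is a product of $N$ convergent series of the above kind:
\begin{equation}\label{mono}
E_K(\Xb^{\ab})=\prod_{n=1}^N\zeta_{\mu_n}(-\alpha_n)\qquad\text{for large }K.
\end{equation}
Now $F_{-\kb}=R_{\kb}$. For large $K$, \eqref{rep} and \eqref{mono} give
\[
Z(Q,\Pb,\mub,-\kb)=E_K(R_{\kb})=\sum_{\ab}a_{\ab}E_K(\Xb^{\ab})
=\sum_{\ab}a_{\ab}\prod_{n=1}^N\zeta_{\mu_n}(-\alpha_n).\qedhere
\]
\end{proof}

This completes the proof of the main theorem.

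\begin{proof}[Proof of Theorem 2]
Theorem 3 computes both sides from the same polynomial, namely $Q\prod_tP_t^{k_t}\prod_t(P'_t)^{k'_t}$.
\end{proof}

\section*{A formula for $\zeta_\mu$ at the negative integers}

In this section $N=1$. For a polynomial $R$, written without a tilde, $\nabla R$ is the polynomial $R(X)-R(X-1)$.

\begin{lemma}\label{one}
For $\mu\in\T\setminus\{1\}$ and $\alpha\in\N$,
\[
\zeta_\mu(-\alpha)=\frac{\mu}{1-\mu}\sum_{\ell\ge0}\frac{(\nabla^\ell X^\alpha)(0)}{(1-\mu)^\ell},
\]
and the terms with $\ell>\alpha$ vanish.
\end{lemma}

\begin{proof}
Let $L\colon\R[X]\to\C$ be the linear map with $L(X^\alpha)=\zeta_\mu(-\alpha)$. By \eqref{mono}, $L(R)=E_K(R)$ for large $K$. If $\delta$ is the indicator function of $\{1\}\subset\Z$, then
\[
\nabla\widetilde R=\widetilde{\nabla R}+R(0)\,\delta.
\]
Apply $\nabla^K$, multiply by $(1-\mu)^{-K}\mu^m$ and sum over $m$, using Lemma \ref{shift} for $\delta$. For large $K$ this gives
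\[
(1-\mu)L(R)=L(\nabla R)+\mu R(0).
\]
Iterate this relation, starting from $R=X^\alpha$. The process stops because $\nabla^{\alpha+1}X^\alpha=0$.
\end{proof}

\section*{Proof of Theorems 4 and 5}

For $\lb\in\N^N$ write $\nabla^{\lb}=\nabla_1^{\ell_1}\cdots\nabla_N^{\ell_N}$.

\begin{proof}[Proof of Theorem 4]
Insert Lemma \ref{one} in each factor of the formula of Theorem 3, and multiply out. We obtain the finite sum
\begin{equation}\label{newton}
Z(Q,\Pb,\mub,-\kb)=\frac{\mub^{\unb}}{(\unb-\mub)^{\unb}}\sum_{\lb\in\N^N}\frac{(\nabla^{\lb}R_{\kb})(\zerob)}{(\unb-\mub)^{\lb}}.
\end{equation}
By the binomial theorem, $(\nabla^{\lb}R_{\kb})(\zerob)=\sum_{\zerob\le\jb\le\lb}(-1)^{|\jb|}\binom{\lb}{\jb}R_{\kb}(-\jb)$.
\end{proof}

\begin{proof}[Proof of Theorem 5]
This last deduction follows the one in \cite{dC03}.

The polynomials $B_h=X(X+1)\cdots(X+h-1)$, with $B_0=1$, form a $\Z$-basis of $\Z[X]$. Since $\nabla B_h=hB_{h-1}$ for $h\ge1$, the number $(\nabla^\ell B_h)(0)$ is $\ell!$ if $h=\ell$ and $0$ otherwise. Taking products, we get $(\nabla^{\lb}R)(\zerob)\in\lb!\,\Z$ for every $R\in\Z[X_1,\dots,X_N]$.

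Write each $u\in\Z_p^\times$ as $\omega(u)\langle u\rangle$, with $\omega(u)^{p-1}=1$ and $\langle u\rangle\in1+p\Z_p$; for $p=2$ this means $\omega(u)=1$. The function $s\mapsto\langle u\rangle^s=\sum_h\binom sh(\langle u\rangle-1)^h$ is continuous on $\Z_p$. Hence
\[
c_{\lb}(\s)=\sum_{\zerob\le\jb\le\lb}(-1)^{|\jb|}\binom{\lb}{\jb}Q(-\jb)
\prod_{t=1}^T\omega\big(P_t(-\jb)\big)^{r_t}\big\langle P_t(-\jb)\big\rangle^{-s_t}
\]
is continuous on $\Z_p^T$. For $\kb\in\N^T$ with $\kb\equiv\rb\pmod{p-1}$ we have
\[
c_{\lb}(-\kb)=(\nabla^{\lb}R_{\kb})(\zerob)\in\lb!\,\Z.
\]
These points $-\kb$ are dense in $\Z_p^T$, so $|c_{\lb}(\s)|_p\le|\lb!|_p$ everywhere.

By Legendre's formula $|\ell!|_p^{1/\ell}\to p^{-1/(p-1)}$. The hypothesis on $\mu_n$ therefore gives $|\ell!|_p\,|1-\mu_n|_p^{-\ell}\to0$ for each $n$. Thus
\[
Z_p^{\rb}(\s)=\frac{\mub^{\unb}}{(\unb-\mub)^{\unb}}\sum_{\lb\in\N^N}\frac{c_{\lb}(\s)}{(\unb-\mub)^{\lb}}
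\]
converges uniformly on $\Z_p^T$. Its sum is continuous, and by \eqref{newton} it takes the required values.
\end{proof}

\end{document}
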